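\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rest}{\upharpoonright}

\begin{document}

\title{A short construction of a $+$-Ramsey \textsf{MAD} family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of Guzm\'{a}n's theorem that $+$-Ramsey
\textsf{MAD} families exist in \textsf{ZFC}. It uses no forcing, no games and
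no division into cases according to the values of cardinal invariants. It also
shows that every tall ideal contains such a family, which Guzm\'{a}n had
obtained assuming $\mathfrak{s}\leq\mathfrak{a}$.
\end{abstract}

\section*{Introduction}

Two sets are \emph{almost disjoint} when their intersection is finite. An
\textsf{AD} \emph{family} is a collection of pairwise almost disjoint infinite
subsets of $\omega$, and a \textsf{MAD} \emph{family} is an infinite
\textsf{AD} family that is maximal under inclusion. Few strong combinatorial
properties are known to be realized by a \textsf{MAD} family in \textsf{ZFC}
(see the survey \cite{Survey}). This note concerns one of them.

We write $\I(\A)$ for the ideal generated by an \textsf{AD} family $\A$ and
the finite sets, and $\I(\A)^{+}$ for its complement in $\wp(\omega)$. For a
\textsf{MAD} family, $\I(\A)^{+}$ is a happy family in the sense of Mathias
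\cite{Happy}. The last item below is a strengthening of this property, due to
Hru\v{s}\'{a}k \cite{Selectivity}.

\begin{definition}
Let $\A$ be an \textsf{AD} family.
\begin{enumerate}
\item $\A^{\perp}$ consists of the infinite subsets of $\omega$ that are
almost disjoint from every member of $\A$.

\item $\I(\A)^{++}$ consists of the subsets of $\omega$ that have infinite
intersection with infinitely many members of $\A$.

\item A tree $T\subseteq\omega^{<\omega}$ is $\I(\A)^{+}$\emph{-branching} if
for each $s\in T$ the set $suc_{T}(s)=\{n\mid s^{\frown}n\in T\}$ belongs to
$\I(\A)^{+}$.

\item $\A$ is $+$\emph{-Ramsey} if each $\I(\A)^{+}$-branching tree has a
branch $f$ whose image $im(f)$ belongs to $\I(\A)^{+}$.
\end{enumerate}
\end{definition}

The first examples of $+$-Ramsey \textsf{MAD} families required hypotheses
such as $\mathfrak{b}=\cc$ or $\mathsf{cov}(\mathcal{M})=\cc$ (see
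\cite{Selectivity} and \cite{Katetov}), which left the following question.

\begin{problem}[Hru\v{s}\'{a}k \cite{Selectivity}]
Does \textsf{ZFC} prove that some \textsf{MAD} family is $+$-Ramsey?
\end{problem}

Guzm\'{a}n \cite{Guzman} showed that it does (see also
\cite[Chapter 5]{Thesis}). His proof, the only earlier one we know of, has two
cases. If $\mathfrak{a}<\mathfrak{s}$, there is a Miller-indestructible
\textsf{MAD} family, and a forcing argument shows that it is $+$-Ramsey. If
$\mathfrak{s}\leq\mathfrak{a}$, he extends Shelah's construction of a
completely separable \textsf{MAD} family \cite{Shelah}. This case uses the
$(\omega,\omega)$-splitting families of Mildenberger, Raghavan and
Stepr\={a}ns \cite{MRS}, a splitting notion for Miller trees and the
determinacy of a game.

We give a single construction that works in every model. It has $\dd$ stages,
and at each stage we add sets that converge in $2^{\omega}$ with respect to a
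map fixed in advance. Two features keep it short. First, to obtain a positive
branch it suffices to find one new set inside a branch and cut it into
infinitely many pieces. Second, we never have to show that the family built so
far can be extended. If there is no room for a new set inside a branch that is
currently positive, then that branch will remain positive whatever we do
later. For this reason $\mathfrak{a}$ plays no role.

Several ideas come from earlier work. Building an almost disjoint family level
by level, and assigning distinct reals to the tasks that have continuum many
options at a level, is a method from the theory of almost disjoint refinements
of Balcar, Simon and Vojt\'{a}\v{s} (see \cite{BV}, \cite{BS}, and
\cite{Simon} for the hypothesis $\dd\leq\mathfrak{a}$). From \cite{Guzman} we
take the pruning of a tree so that its successor sets lie in distinct members
of the family, and the idea of finding branches that escape fewer than $\dd$
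functions defined on the nodes (lemmas 11 and 22 there). Our lemma
\ref{perfect} combines the latter idea with a Cantor--Bendixson argument of
the kind used by Kechris \cite{Kechris} for superperfect trees. No result from
these papers is assumed.

\section*{Preliminaries}

Trees are nonempty subsets of $\omega^{<\omega}$ closed under initial
segments, and $[T]$ is the set of infinite branches of $T$. We write
$X\subseteq^{\ast}Y$ if $X\setminus Y$ is finite. The cardinal $\dd$ is the
least size of a family in $\omega^{\omega}$ such that every function is
eventually dominated by one of its members. It is uncountable.

We will use two immediate facts about \textsf{AD} families $\B\subseteq\A$.

\begin{enumerate}
\item[(F1)] $\I(\B)^{++}\subseteq\I(\A)^{+}$, since a finite union of members
of $\A$ is almost disjoint from all the other members.

\item[(F2)] Every $X\in\I(\B)^{+}\setminus\I(\B)^{++}$ has a subset in
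$\B^{\perp}$. To get it, remove from $X$ the finitely many members of $\B$
that have infinite intersection with $X$.
\end{enumerate}

\begin{definition}
Let $\pi:\omega\longrightarrow2^{\omega}$. A set $Y\subseteq\omega$
$\pi$\emph{-converges} to $r\in2^{\omega}$ if $Y$ is infinite and every
neighborhood of $r$ contains $\pi(n)$ for all but finitely many $n\in Y$.
\end{definition}

Infinite subsets of a $\pi$-convergent set have the same limit, so sets with
different limits are almost disjoint. Since $2^{\omega}$ has no isolated
points, a dense subset stays dense when finitely many points are removed. In
particular, if $\pi[X]$ is dense, then every point of $2^{\omega}$ is the
limit of a subset of $X$.

\begin{lemma}
\label{maps}There are maps $\pi_{\alpha}:\omega\longrightarrow2^{\omega}$, for
$\alpha<\dd$, such that for every
$\{X_{i}\mid i\in\omega\}\subseteq[\omega]^{\omega}$ there is $\alpha<\dd$ for
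which all the sets $\pi_{\alpha}[X_{i}]$ are dense.
\end{lemma}

\begin{proof}
Fix a dense set $\{q_{k}\mid k\in\omega\}\subseteq2^{\omega}$ and a dominating
family $\{g_{\alpha}\mid\alpha<\dd\}$ with $g_{\alpha}(n)>n$ for all $\alpha$
and $n$. Given $\alpha$, put $m_{0}=0$ and $m_{k+1}=g_{\alpha}(m_{k})$, and
let $\pi_{\alpha}$ take the value $q_{k}$ on the interval $[m_{k},m_{k+1})$.

Given the sets $X_{i}$, choose $e\in\omega^{\omega}$ such that $[n,e(n))$
meets each of $X_{0},\dots,X_{n}$. If $g_{\alpha}$ eventually dominates $e$,
then each $X_{i}$ meets all but finitely many of the intervals
$[m_{k},m_{k+1})$. Hence $\pi_{\alpha}[X_{i}]$ contains all but finitely many
$q_{k}$.
\end{proof}

\begin{definition}
A \emph{threshold} is a function $h:\omega^{<\omega}\longrightarrow\omega$.
\begin{enumerate}
\item For $f\in\omega^{\omega}$ let
$f^{h}=\{f(k)\mid k\in\omega\text{ and }f(k)>h(f\rest k)\}$.

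\item We say that $h$ \emph{absorbs} a threshold $h'$ if
$f^{h}\subseteq^{\ast}f^{h'}$ for every $f\in\omega^{\omega}$.

\item For a tree $T$ and $\pi:\omega\longrightarrow2^{\omega}$, let
$L(T,\pi,h)$ be the set of all $r\in2^{\omega}$ for which there is $f\in[T]$
such that some subset of $f^{h}$ $\pi$-converges to $r$.
\end{enumerate}
\end{definition}

Any countably many thresholds $h_{0},h_{1},\dots$ are absorbed by a single
one, namely $h(s)=\max\{h_{i}(s)\mid i\leq|s|\}$. The next lemma lets us deal
with fewer than $\dd$ thresholds at once.

\begin{lemma}
\label{perfect}Let $T$ be a tree and $\pi:\omega\longrightarrow2^{\omega}$,
and assume that $L(T,\pi,h)$ is uncountable for every threshold $h$. Let
$\mathcal{H}$ be a set of fewer than $\dd$ thresholds. Then for $\cc$ many
$r\in2^{\omega}$ there are $f\in[T]$ and $Y\subseteq im(f)$ such that:
\begin{enumerate}
\item $Y$ $\pi$-converges to $r$.

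\item $Y\cap f^{h}$ is infinite for every $h\in\mathcal{H}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in T$ and $u\in2^{<\omega}$, let $L_{s,u}(h)$ be the set of those
$r\in L(T,\pi,h)$ that extend $u$ and have a witness $f\in[T]$ extending $s$.
Call the pair $(s,u)$ \emph{small} if $L_{s,u}(h)$ is countable for some $h$,
and \emph{large} otherwise. By hypothesis $(\emptyset,\emptyset)$ is large.
There are only countably many pairs, so by absorption there is one threshold
$h^{\ast}$ such that
\[
C=\bigcup\{L_{s,u}(h^{\ast})\mid(s,u)\text{ is small}\}
\]
is countable. Thus $(s,u)$ is large as soon as $L_{s,u}(h^{\ast})$ has a point
outside $C$. Every large pair $(s,u)$ has the following two properties.

\begin{enumerate}
\item[(a)] There are incompatible $u^{0},u^{1}\supseteq u$ such that
$(s,u^{0})$ and $(s,u^{1})$ are large.

\item[(b)] There is $t\in T$ extending $s$ for which the set
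\[
N(t,u)=\{n\in suc_{T}(t)\mid u\subseteq\pi(n)\text{ and }(t^{\frown}n,u)
\text{ is large}\}
\]
is infinite.
\end{enumerate}

For (a), take incompatible initial segments of two distinct points of
$L_{s,u}(h^{\ast})\setminus C$. If (b) fails, choose $h\geq h^{\ast}$ such
that $h(t)$ is an upper bound for $N(t,u)$ whenever $s\subseteq t\in T$. Take
$r\in L_{s,u}(h)\setminus C$ with a witness $f\supseteq s$. A subset of
$f^{h}$ converges to $r$, so there is $k\geq|s|$ with $f(k)>h(f\rest k)$ and
$u\subseteq\pi(f(k))$. The same $f$ witnesses that
$r\in L_{f\rest(k+1),u}(h^{\ast})$, so $(f\rest(k+1),u)$ is large. Then
$f(k)\in N(f\rest k,u)$, contrary to the choice of $h$.

Fix witnesses to (a) and (b) for each large pair. Given $x\in2^{\omega}$ and
$y\in\omega^{\omega}$, we define large pairs $(s_{k},u_{k})$, starting from
$(s_{0},u_{0})=(\emptyset,\emptyset)$:

\begin{enumerate}
\item $u_{k+1}$ is the extension $u_{k}^{x(k)}$ given by (a) for
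$(s_{k},u_{k})$.

\item $t_{k}$ is the node given by (b) for $(s_{k},u_{k+1})$.

\item $n_{k}$ is the least element of $N(t_{k},u_{k+1})$ with
$n_{k}\geq y(k)+k$, and $s_{k+1}=t_{k}{}^{\frown}n_{k}$.
\end{enumerate}

Call this the \emph{run} of $(x,y)$. It produces a branch
$f=\bigcup_{k}s_{k}$ of $T$ and a set
$Y=\{n_{k}\mid k\in\omega\}\subseteq im(f)$ that $\pi$-converges to
$r=\bigcup_{k}u_{k}$. For a fixed $y$, different $x$ give different $r$: if
$x$ and $x'$ first differ at $k$, the two runs share $(s_{k},u_{k})$ and have
incompatible $u_{k+1}$. So it is enough to find one $y$ such that the second
conclusion of the lemma holds for every $x$.

For $h\in\mathcal{H}$ and $m\in\omega$, let $K(h,m)$ be the set of all $y$
such that, for some $x$, the run of $(x,y)$ satisfies $n_{k}\leq h(t_{k})+m$
for every $k$. By induction on $k$, the set $\{y\rest k\mid y\in K(h,m)\}$ is
finite. Indeed, $t_{k}$ is determined by $x\rest(k+1)$ and $y\rest k$, so it
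has finitely many possible values, and $y(k)\leq n_{k}\leq h(t_{k})+m$.
Therefore each $K(h,m)$ is bounded by a single function. There are fewer than
$\dd$ of these sets, so some $y\in\omega^{\omega}$ belongs to none of them.

Consider the run of $(x,y)$ for this $y$ and any $x$. For all
$h\in\mathcal{H}$ and $m\in\omega$ there is $k$ with $n_{k}>h(t_{k})+m$, and
this $n_{k}$ is an element of $Y\cap f^{h}$ greater than $m$.
\end{proof}

\section*{The construction of the family}

\begin{theorem}[Guzm\'{a}n \cite{Guzman}]
\label{main}$+$-Ramsey \textsf{MAD} families exist.
\end{theorem}

\begin{proof}
Let $\{\pi_{\alpha}\mid\alpha<\dd\}$ be as in lemma \ref{maps}. We define
families $\A_{\alpha}$, possibly empty, by recursion on $\alpha<\dd$. Write
$\A_{<\alpha}=\bigcup_{\beta<\alpha}\A_{\beta}$.

Say that a tree $T$ is \emph{active at} $\alpha$ if for $\cc$ many
$r\in2^{\omega}$ there is $Y\in(\A_{<\alpha})^{\perp}$ that
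$\pi_{\alpha}$-converges to $r$ and is contained in the image of a branch of
$T$. At most $\cc$ trees are active, and each has $\cc$ limits available. So
we can choose such a set $Y_{T}$ for every active $T$, with different limits
for different trees. Partition each $Y_{T}$ into infinitely many infinite
pieces, and let $\A_{\alpha}$ be the set of all the pieces.

Let $\A=\bigcup_{\alpha<\dd}\A_{\alpha}$. Sets with different limits are
almost disjoint and $\A_{\alpha}\subseteq(\A_{<\alpha})^{\perp}$, so $\A$ is
an \textsf{AD} family. The construction also gives the following:

\begin{enumerate}
\item[(i)] Every member of $\A_{\alpha}$ is $\pi_{\alpha}$-convergent, and
each point of $2^{\omega}$ is the limit of at most countably many of them.

\item[(ii)] If $T$ is active at some stage, then there is $f\in[T]$ such that
$im(f)$ contains infinitely many members of $\A$. In particular,
$im(f)\in\I(\A)^{+}$.
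\end{enumerate}

We first check that $\A$ is maximal. Suppose $X\in\A^{\perp}$ and choose
$\alpha$ such that $\pi_{\alpha}[X]$ is dense. Every point of $2^{\omega}$ is
the $\pi_{\alpha}$-limit of a subset of $X$, so the tree $X^{<\omega}$ is
active at $\alpha$. By (ii), $X$ contains a member of $\A$, a contradiction.
Each nonempty $\A_{\alpha}$ is infinite, so $\A$ is a \textsf{MAD} family.

Now let $T$ be an $\I(\A)^{+}$-branching tree and suppose, towards a
contradiction, that $im(f)\in\I(\A)$ for every $f\in[T]$. By maximality and
(F2), every $suc_{T}(s)$ is in $\I(\A)^{++}$. Since $T$ is countable, we can
choose pairwise distinct $A_{s}\in\A$, for $s\in T$, with
$A_{s}\cap suc_{T}(s)$ infinite. Passing to a subtree, we may assume that
$suc_{T}(s)$ is an infinite subset of $A_{s}$ for every $s\in T$.

For each $A\in\A$, the set $A\cap suc_{T}(s)$ is now finite for all $s\in T$
with at most one exception. Let $h_{A}$ be a threshold such that $h_{A}(s)$ is
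an upper bound for this set whenever it is finite. Then
\begin{equation}
|A\cap f^{h_{A}}|\leq1\quad\text{for every }f\in[T].\tag{$\ast$}
\end{equation}

By lemma \ref{maps} there is $\gamma<\dd$ such that $\pi_{\gamma}[suc_{T}(s)]$
is dense for every $s\in T$. Given a threshold $h$ and $r\in2^{\omega}$, we
can recursively choose a strictly increasing $f\in[T]$ with $f(k)>h(f\rest k)$
and $r\rest k\subseteq\pi_{\gamma}(f(k))$ for all $k$. This shows that
$L(T,\pi_{\gamma},h)=2^{\omega}$ for every $h$. We may therefore let
$\alpha<\dd$ be the \emph{least} ordinal such that $L(T,\pi_{\alpha},h)$ is
uncountable for every threshold $h$.

\begin{claim}
For each $\beta<\alpha$ there is a threshold $h_{\beta}$ such that
$A\cap f^{h_{\beta}}$ is finite for all $A\in\A_{\beta}$ and $f\in[T]$.
\end{claim}

By the minimality of $\alpha$, there is $h$ such that $L(T,\pi_{\beta},h)$ is
countable. By (i), only countably many $A\in\A_{\beta}$ have their
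$\pi_{\beta}$-limit in this set. Let $h_{\beta}$ absorb $h$ and the thresholds
$h_{A}$ of these countably many $A$. For them the conclusion follows from
$(\ast)$. For any other $A\in\A_{\beta}$ and any $f\in[T]$, the set
$A\cap f^{h}$ is finite, since otherwise it would witness that the limit of
$A$ is in $L(T,\pi_{\beta},h)$. This proves the claim.

For each finite $F\subseteq\alpha$, let $h_{F}$ be a threshold absorbing
$h_{\beta}$ for all $\beta\in F$. The set $\mathcal{H}$ of all the $h_{F}$ has
size less than $\dd$. By lemma \ref{perfect}, for $\cc$ many $r\in2^{\omega}$
there are $f\in[T]$ and $Y\subseteq im(f)$ such that $Y$
$\pi_{\alpha}$-converges to $r$ and every $Y\cap f^{h_{F}}$ is infinite.

Consider any such $r$, $f$ and $Y$. Finitely many members of $\A_{<\alpha}$
always lie in $\bigcup_{\beta\in F}\A_{\beta}$ for some finite
$F\subseteq\alpha$, and by the claim the infinite set $Y\cap f^{h_{F}}$ is
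almost disjoint from all of them. Hence $Y\in\I(\A_{<\alpha})^{+}$. On the
other hand $Y\subseteq im(f)\in\I(\A)$, so $Y\notin\I(\A_{<\alpha})^{++}$ by
(F1). By (F2), $Y$ has a subset in $(\A_{<\alpha})^{\perp}$, and this subset
still $\pi_{\alpha}$-converges to $r$.

As this holds for $\cc$ many $r$, the tree $T$ is active at $\alpha$. By (ii)
it has a branch with image in $\I(\A)^{+}$, a contradiction.
\end{proof}

\section*{Further constructions}

When $\mathfrak{s}\leq\mathfrak{a}$, the family built in \cite{Guzman} is also
completely separable. We make no such claim for ours. In other respects the
construction above is more flexible. Recall that an ideal on $\omega$ is
\emph{tall} if every infinite set has an infinite subset in the ideal.

\begin{proposition}
\label{tall}Let $\I$ be a tall ideal, and let $\B$ be either empty or an
infinite \textsf{AD} family of size less than $\dd$. Then there is a
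$+$-Ramsey \textsf{MAD} family $\A\supseteq\B$ such that
$\A\setminus\B\subseteq\I$.
\end{proposition}

\begin{proof}
We make three changes in the proof of theorem \ref{main}. First, include $\B$
in $\A$ and in every $\A_{<\alpha}$. Second, shrink each $Y_{T}$ to an
infinite member of $\I$ before partitioning it. Third, let $\mathcal{H}$
consist of one absorbing threshold for each finite subset of
$\{h_{\beta}\mid\beta<\alpha\}\cup\{h_{A}\mid A\in\B\}$. We still have
$|\mathcal{H}|<\dd$, and the claim together with $(\ast)$ shows that the sets
$Y$ given by lemma \ref{perfect} are in $\I(\A_{<\alpha})^{+}$. The rest of
the proof is unchanged.
\end{proof}

If $\B$ is already maximal, we recover Hru\v{s}\'{a}k's result that
\textsf{MAD} families of size less than $\dd$ are $+$-Ramsey (corollary 13 of
\cite{Guzman}; extensions of small \textsf{AD} families are studied in
\cite{Generic}). The case $\B=\emptyset$ removes the hypothesis
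$\mathfrak{s}\leq\mathfrak{a}$ from corollary 25 of \cite{Guzman}.

The same hypothesis can now be removed from corollary 27 of that paper. A
\textsf{MAD} family $\A$ is \emph{Laflamme} if no proper $F_{\sigma}$-ideal
contains it. It is \emph{weakly tight} if, given sets $X_{n}\in\I(\A)^{+}$ for
$n\in\omega$, some member of $\I(\A)$ has infinite intersection with $X_{n}$
for infinitely many $n$. As in \cite{Guzman}, we only need to choose a
suitable tall ideal, and the arguments about this ideal are standard.

\begin{corollary}
Some $+$-Ramsey \textsf{MAD} family is neither Laflamme nor weakly tight, and
loses its maximality in every forcing extension with a new real.
\end{corollary}

\begin{proof}
Fix $\pi:\omega\longrightarrow2^{\omega}$ with dense image. Let $\I$ be the
ideal generated by the $\pi$-convergent sets $Y$ with
$\sum_{n\in Y}\frac{1}{n+1}<\infty$. It is tall because $2^{\omega}$ is
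compact, so by proposition \ref{tall} it contains a $+$-Ramsey \textsf{MAD}
family $\A$. This family lies in the summable ideal, which is $F_{\sigma}$, so
it is not Laflamme.

Let $\{U_{n}\mid n\in\omega\}$ be pairwise disjoint nonempty clopen subsets of
$2^{\omega}$ and put $X_{n}=\pi^{-1}[U_{n}]$. The convergent subsets of a
member of $\I$ have only finitely many limits, while the limits of subsets of
$X_{n}$ are exactly the points of $U_{n}$. Hence no $X_{n}$ is in $\I$, and
each member of $\I$ has infinite intersection with only finitely many $X_{n}$.
Since $\I(\A)\subseteq\I$, the family $\A$ is not weakly tight.

Finally, in an extension with a new $r\in2^{\omega}$, take a set that
$\pi$-converges to $r$. Each member of $\A$ is covered by finitely many sets
with limits in the ground model, so this set is in $\A^{\perp}$.
\end{proof}

\end{document}
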